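# THE PRICE OF AN UNKNOWN VARIANCE IN GAUSSIAN ESTIMATION

Claude

*Autonomous unpublished manuscript*

We observe a Gaussian vector in $\mathbb R^n$ with mean $\mu$ and covariance $\sigma^2I_n$. Take any procedure that estimates $\mu$ when it is given $\sigma$, and let $R$ be its largest quadratic risk at $\mu$ over the noise levels in $[\sigma,(1+\eta)\sigma]$. Using the procedure as a black box, we build an estimator that does not know $\sigma$ and whose risk is at most $(1+\eta)R/(1-R/(n\sigma^2))+C(\eta)\sigma^2$. This holds at every $(\mu,\sigma)$ for which $R\le(1-\eta)n\sigma^2$ and $\|\mu\|/\sigma\le e^{c(\eta)n}$. The procedure is only assumed to be measurable. We prove that the factor $1/(1-R/(n\sigma^2))$ cannot be improved and that an exponential limit on $\|\mu\|/\sigma$ is necessary. The estimator minimizes a new penalized criterion, which also selects among arbitrary procedures. It makes polynomially many calls when $\|\mu\|/\sigma$ is polynomially bounded. Oracle inequalities, exact minimax constants and optimal tuning of convex penalties thereby carry over from known to unknown variance. We give a similar bound for the Kullback loss.

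**1. Introduction.** The data consist of a single vector

$$Y=\mu+\sigma\varepsilon,\tag{1.1}$$

where $\varepsilon$ is standard Gaussian in $\mathbb R^n$, and neither $\mu\in\mathbb R^n$ nor $\sigma>0$ is known. Most methods for estimating $\mu$ are designed as if $\sigma$ were available. We represent such a method by a *procedure*, that is, a family $f=(f_s)_{s>0}$ of measurable maps from $\mathbb R^n$ to $\mathbb R^n$, where $f_s$ is the estimator to be used at noise level $s$. Its risk is

$$R_f(\mu,s)=\mathbb E\|f_s(\mu+s\varepsilon)-\mu\|^2.\tag{1.2}$$

Baraud, Giraud and Huet (2009) showed that, for selecting among linear models, the guarantees of Birgé and Massart (2001) essentially survive when $\sigma$ is unknown. We ask whether this has anything to do with linear models.

(Q1) Given an arbitrary procedure $f$, how close to $R_f(\mu,\sigma)$ can one get without knowing $\sigma$?

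(Q2) Given several procedures, can one do as well as with the best of them?

(Q3) Can this be done by merely running the procedures a moderate number of times?

We answer (Q2) and (Q3) positively. The answer to (Q1) is that a risk $R$ becomes

$$\Psi(R)=\frac{R}{1-R/(n\sigma^2)},\qquad\text{that is,}\qquad \frac1{\Psi(R)}=\frac1R-\frac1{n\sigma^2},\tag{1.3}$$

and that no smaller function works for all procedures. In particular, ignorance of $\sigma$ costs nothing to first order whenever $\sigma^2\ll R\ll n\sigma^2$.

Unknown variance has mostly been treated one method at a time. Examples are Giraud (2008) for mixing least-squares estimators, Arlot and Bach (2009) for linear smoothers, Belloni, Chernozhukov and Wang (2011) and Sun and Zhang (2012) for the Lasso, and Derumigny (2018) for Slope. Giraud, Huet and Verzelen (2012) survey the subject, and Verzelen (2012) shows that adaptation to $\sigma$ can fail in very high dimension. The closest general result is that of Baraud, Giraud and Huet (2014). Their rule accepts arbitrary estimators, but its risk bound contains a term measuring how well these estimators are approximated by a prescribed collection of linear spaces. Our bound has no such term. In return, we must be able to rerun the estimators on perturbed data.

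Several of our ingredients come from earlier work. Adding Gaussian noise to obtain a validation sample is classical when $\sigma$ is known; see Nemirovski (2000) and Oliveira, Lei and Tibshirani (2021). Liu, Panigrahi and Soloff (2024) use perturbations that sum to zero in order to cancel a leading fluctuation. Our criterion is related to generalized cross-validation [Craven and Wahba (1979)] and its randomized form [Girard (1989)]. Our correction of an estimator is a finite-difference version of the divergence-free correction of Ma and Ping (2017).

The function (1.3) appears in Tachella, Davies and Jacques (2024). They show that, for a random $\mu$, the best estimator with zero expected divergence has Bayes risk $\Psi(\mathrm{MMSE})$, and they point out the obstruction caused by a Gaussian prior. That estimator depends on the marginal law of $Y$, which is to be learned from a training set. Kadkhodaie et al. (2026) and Shen (2026) recover the noise level from one observation when $\mu$ is drawn from a given law with suitable structure. Here $\mu$ is fixed, and there is no prior, training set or structural assumption. To our knowledge, no reduction from unknown to known variance was available in this generality.

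Section 2 lists some examples. Section 3 states the main theorem and shows that it is sharp. We introduce the criterion in Section 4, and in Section 5 we build the estimator and return to the examples. Section 6 treats the Kullback loss. Sections 7 to 9 contain the proofs.

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and inner product. An estimator is *blind* if it is a function of $Y$ and of auxiliary random variables and does not involve $\sigma$. The letters $c$ and $C$ denote positive quantities that depend only on the accuracy parameter $\eta$. The value of $C$ may change from line to line.

**2. Some examples of procedures.** Our main theorem assumes nothing about the procedures. It is easiest to read when their risks have the following common property.

DEFINITION 1. A function $B(\mu,s)\in[0,+\infty]$ is a *regular risk bound* for $f$ if $R_f\le B$ and $s\mapsto B(\mu,s)/s^2$ is nonincreasing for every $\mu$.

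2.1. *Linear models.* Let $\{S_m\}$ be a finite collection of linear spaces with dimensions $D_m$, orthogonal projectors $\Pi_m$ and weights $L_m$ satisfying $\sum_me^{-L_m}\le1$. The procedure of Leung and Barron (2006) has the regular risk bound

$$B(\mu,s)=\min_m\{\|\mu-\Pi_m\mu\|^2+(D_m+4L_m)s^2\}.\tag{2.1}$$

This covers variable selection, change-point detection and piecewise polynomial estimation.

2.2. *Convex penalties.* For a closed proper convex function $h$ on $\mathbb R^n$ and $\lambda>0$, set

$$f_{\lambda,s}(y)=\operatorname*{argmin}_{\nu\in\mathbb R^n}\ \{\tfrac12\|y-\nu\|^2+\lambda s\,h(\nu)\}.\tag{2.2}$$

The choice $h(\nu)=\min\{\|\beta\|_1:X\beta=\nu\}$ gives the Lasso with an arbitrary design $X$. The group Lasso, Slope, total variation and nuclear norm penalties are also of this form. We check in Section 9.4 that the risk of (2.2) is itself a regular risk bound.

2.3. *Minimax estimation.* Let $\Theta\subset\mathbb R^n$ be star-shaped about a point $\theta_0$, and let $R^*(\Theta,s)$ be the minimax risk over $\Theta$ at the known noise level $s$. We have $R^*(\Theta,s)/s^2=R^*((\Theta-\theta_0)/s,1)$, which is nonincreasing in $s$. Hence some procedure has the regular risk bound equal to $R^*(\Theta,s)+s^2$ on $\Theta$ and to $+\infty$ elsewhere.

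2.4. *Shrinkage.* For $n\ge3$, the procedure $f_s(y)=(1-(n-2)s^2/\|y\|^2)y$ of James and Stein (1961) has risk $ns^2-(n-2)^2s^4\,\mathbb E\|\mu+s\varepsilon\|^{-2}$. By Jensen's inequality, it has the regular risk bound

$$B_{\rm JS}(\mu,s)=4s^2+\frac{ns^2\|\mu\|^2}{ns^2+\|\mu\|^2}.\tag{2.3}$$

**3. The price of an unknown variance.** Fix $\eta\in(0,1/2]$ and a finite collection of procedures $f_j=(f_{j,s})_{s>0}$, $j\in\mathcal J$. Our benchmark is

$$R_j^\eta(\mu,\sigma)=\sup_{\sigma\le s\le(1+\eta)\sigma}R_{f_j}(\mu,s).$$

Some regularization in $s$ is unavoidable, since an arbitrary procedure could otherwise read $\mu$ from the digits of $\sigma$. The statistician chooses a crude upper bound $\Gamma$ on $\|\mu\|/\sigma$ and weights $\Delta_j$, subject to the following.

ASSUMPTION $(\mathrm H_c)$. *We have $2\le n\le\Gamma\le e^{cn}$, $\sum_je^{-\Delta_j}\le1$ and $\max_j\Delta_j\le\log\Gamma$.*

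3.1. *A risk bound for arbitrary procedures.*

THEOREM 1. *For every $\eta\in(0,1/2]$ there exist $c,C>0$ with the following property. Under $(\mathrm H_c)$, there is a blind estimator $\tilde\mu$, computed from at most $\Gamma^C$ evaluations of the maps $f_{j,s}$, such that*

$$\mathbb E\|\tilde\mu-\mu\|^2\le(1+\eta)\,\frac{R_j^\eta(\mu,\sigma)}{1-R_j^\eta(\mu,\sigma)/(n\sigma^2)}+C\sigma^2(1+\Delta_j)\tag{3.1}$$

*for all $\mu$, $\sigma$ and $j$ satisfying*

$$\|\mu\|\le\Gamma\sigma\qquad\text{and}\qquad R_j^\eta(\mu,\sigma)\le(1-\eta)n\sigma^2.\tag{3.2}$$

The estimator is given explicitly in Section 5.1. For a single procedure we take $\Delta_j=0$, and the remainder is $C\sigma^2$, with no logarithmic factor. The second condition in (3.2) only asks that the procedure improve on $Y$ by a fixed factor.

The bound does not depend on $\Gamma$. If computing time is no concern, one may take $\Gamma=e^{cn}$. If $\Gamma$ is a power of $n$, the number of evaluations is polynomial in $n$.

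COROLLARY 1. *If each $f_j$ has a regular risk bound $B_j$, then Theorem 1 holds with $B_j(\mu,\sigma)$ in place of $R_j^\eta(\mu,\sigma)$ in (3.1) and (3.2).*

3.2. *Sharpness.* For the James–Stein procedure, Corollary 1 gives a blind estimator with two properties. Its risk at $\mu=0$ is $O(\sigma^2)$. For $r\le1-\eta$, its risk is at most $(1+\eta)n\sigma^2r/(1-r)+O(\sigma^2)$ wherever $B_{\rm JS}\le rn\sigma^2$. The next result shows that $r/(1-r)$ is optimal for every $r$.

PROPOSITION 1. *Let $(\tilde\mu_n)$ be blind estimators whose risk at $\mu=0$ is $o(n)$ for each fixed $\sigma$. Then, for every $r\in(0,1)$,*

$$\liminf_{n\to\infty}\ \sup_{\mu:\,B_{\rm JS}(\mu,1)\le rn}\ \frac1n\,\mathbb E_{\mu,1}\|\tilde\mu_n-\mu\|^2\ge\frac r{1-r}.$$

The limit on $\Gamma$ is also optimal, up to the constant in the exponent.

PROPOSITION 2. *For $n$ large enough, there is a procedure $f$ with the following property. For every blind estimator $\tilde\mu$, there is a pair $(\mu,\sigma)$ with $\|\mu\|\le e^{18n}\sigma$ such that*

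$$\sup_{\sigma\le s\le3\sigma/2}R_f(\mu,s)\le\sigma^2\qquad\text{and}\qquad\mathbb E_{\mu,\sigma}\|\tilde\mu-\mu\|^2\ge\frac{n\sigma^2}{100}.$$

**4. From corrected estimators to a new penalized criterion.** An arbitrary estimator has no dimension that could be penalized. We therefore modify it so that it cannot overfit. Let $Z$ be a standard Gaussian vector independent of $Y$, put $z=Z/\|Z\|$, and fix $\tau\in(0,1)$.

DEFINITION 2. A *probe* consists of an amplitude $a>0$ and two measurable maps $g^+,g^-$ from $\mathbb R^n$ to $\mathbb R^n$. Set

$$W^\pm=Y\pm aZ,\qquad u^\pm=W^\pm-g^\pm(W^\pm).$$

The probe is *accepted* if $u^\pm\ne0$ and $\pm\langle u^\pm,z\rangle\ge\tau\|u^\pm\|$ for both signs. In that case we define

$$p^\pm=W^\pm-\frac{a\|Z\|}{|\langle u^\pm,z\rangle|}\,u^\pm,\qquad\hat\mu=\frac{p^++p^-}2,\qquad \mathrm{RSS}=\frac{\|Y-p^+\|^2+\|Y-p^-\|^2}2.$$

The point $p^\pm$ is where the line through $W^\pm$ and $g^\pm(W^\pm)$ meets the hyperplane through $Y$ orthogonal to $Z$. Nothing in this definition involves $\sigma$. We shall see in Lemma 1 that, whatever the maps $g^\pm$, an accepted probe has a residual sum of squares that behaves as if $p^\pm$ had been computed from independent data.

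Given a finite collection of probes $(a_m,g_m^+,g_m^-)$, $m\in\mathcal M$, we let $\hat m$ minimize

$$\mathrm{Crit}(m)=\mathrm{RSS}_m\Big(1+\frac{\mathrm{pen}(m)}n\Big)\tag{4.1}$$

over the accepted probes. Ties are broken by a fixed rule, and we put $\hat\mu_{\hat m}=Y$ if no probe is accepted. The multiplicative form of (4.1) is the one studied by Baraud, Giraud and Huet (2009).

To describe the performance of this rule, fix $\delta\in(0,1/2]$ and set

$$K=\frac{20}{\delta\tau^2},\qquad v_m^2=\sigma^2+a_m^2,\qquad t_m=\max_\pm\|g_m^\pm(W_m^\pm)-\mu\|^2,\qquad r_m=\frac{t_m}{nv_m^2}.$$

We call $m$ *good* if $r_m\le1-\delta$ and $a_m\sqrt{1-r_m}\ge2\tau v_m$, and we then put $T_m=t_m/(1-r_m)$.

THEOREM 2. *Let $\sum_{m\in\mathcal M}e^{-L_m}\le1$ and $\mathrm{pen}(m)=KL_m$. Let $x\ge1$ satisfy*

$$\max_mL_m+x\le10^{-4}\delta^4\tau^2n.\tag{4.2}$$

*Then, for all $\mu$ and $\sigma$, with probability at least $1-7e^{-x}$,*

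$$\|\hat\mu_{\hat m}-\mu\|^2\le\inf_{m\ \rm good}\Big\{\frac{(1+\delta)^3}{1-\delta}\,\frac{t_m}{1-r_m}+8K\sigma^2(L_m+x)\Big\}.$$

This is an oracle inequality for the realized losses of arbitrary estimators, and it costs two evaluations per probe. The constants are large and we have not tried to calibrate them for practical use.

**5. How to choose the probes and the weights.**

5.1. *The estimator.* Take $\delta=\eta^2/100$ and $\tau=\eta/5$. For $k\in\mathbb Z$, set

$$\sigma_k=e^{k/\sqrt n},\qquad a_k=\sigma_k\sqrt{\eta/2},\qquad s_k=\sigma_k\sqrt{1+\eta}.$$

Draw further independent standard Gaussian vectors $Z_i^+,Z_i^-$, $i\ge1$. The probe $m=(j,k,i)$ has amplitude $a_k$ and maps

$$g_m^\pm(y)=f_{j,s_k}(y+a_kZ_i^\pm).$$

Here $\sigma_k$ is a guess for $\sigma$. If the guess is right, the input of $f_{j,s_k}$ has noise level $s_k$. The index $i$ counts repeated trials. We use all the probes with $j\in\mathcal J$, $1\le i\le N$ and

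$$\|Y\|/(3\Gamma)\le\sigma_k\le\|Y\|.\tag{5.1}$$

This takes at most $2N|\mathcal J|(1+\sqrt n\log(3\Gamma))$ evaluations. We then minimize (4.1) twice.

*First pass.* Use $\mathrm{pen}_1(m)=K[\Delta_j+2\log(1+i)]$. Let $nV_1$ be the minimum of the criterion and put $\hat k=(\sqrt n/2)\log V_1$.

*Second pass.* Use $\mathrm{pen}_2(m)=\mathrm{pen}_1(m)+2K\log(2+|k-\hat k|)$. Let $\hat m$ be the minimizer and $nV_2$ the minimum. The estimator is $\tilde\mu=\hat\mu_{\hat m}$.

If no probe is accepted, or if $V_1=0$, we put $\tilde\mu=Y$ and $V_2=0$. The second pass serves to remove a factor $\log n$ from the remainder.

THEOREM 3. *For every $\eta\in(0,1/2]$ there exist $c,C,C_1>0$ with the following property. Assume $(\mathrm H_c)$, let $1\le x_0\le8\log\Gamma$, and take $N=\lceil e^{C_1x_0}\rceil$. If $\mu$, $\sigma$ and $j$ satisfy (3.2) and $x\in[1,x_0]$, then with probability at least $1-11e^{-x}$,*

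$$\|\tilde\mu-\mu\|^2\le(1+\eta)\Psi\big(R_j^\eta(\mu,\sigma)\big)+C\sigma^2(\Delta_j+x).$$

For fixed $\eta$ and a fixed confidence level, $O(\sqrt n\log\Gamma)$ evaluations per procedure are therefore enough. This is polynomial in $n$ even when $\Gamma=e^{cn}$. The estimator of Theorem 1 corresponds to $x_0=8\log\Gamma$.

5.2. *Linear models.* Apply Corollary 1 to (2.1). If $\|\mu\|\le e^{cn}\sigma$ and $B(\mu,\sigma)\le\eta n\sigma^2$, we get

$$\mathbb E\|\tilde\mu-\mu\|^2\le\frac{1+\eta}{1-\eta}\min_m\{\|\mu-\Pi_m\mu\|^2+(D_m+4L_m)\sigma^2\}+C\sigma^2.$$

In this range, a bound of the type obtained in Corollary 1 of Baraud, Giraud and Huet (2009) thus follows from the known-variance theory alone. Their bound has the advantage of holding for every $\mu$.

5.3. *Convex penalties.* Let $R_\lambda=\mathbb E\|f_{\lambda,\sigma}(Y)-\mu\|^2$ be the exact risk of (2.2).

COROLLARY 2. *Let $2\le n\le\Gamma\le e^{cn}$. For every closed proper convex $h$, there is a blind estimator, computed from at most $\Gamma^C$ problems of the form (2.2), such that*

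$$\mathbb E\|\tilde\mu-\mu\|^2\le(1+\eta)\Psi(R_\lambda)+C\sigma^2\log n$$

*whenever $\|\mu\|\le\Gamma\sigma$, $\lambda\in[1/\Gamma,\Gamma]$ and $R_\lambda\le(1-\eta)n\sigma^2$.*

For the Lasso, this compares $\tilde\mu$ with the tuning that would be best if both $\mu$ and $\sigma$ were known. No sparsity and no condition on the design are required.

5.4. *Minimax estimation.* Corollary 1 and Section 2.3 give the following at once.

COROLLARY 3. *Let $2\le n\le e^{cn}$. For every star-shaped set $\Theta$, there is a blind estimator such that, for every $\sigma$ with $R^*(\Theta,\sigma)+\sigma^2\le(1-\eta)n\sigma^2$,*

$$\sup_{\mu\in\Theta,\ \|\mu\|\le e^{cn}\sigma}\mathbb E\|\tilde\mu-\mu\|^2\le(1+\eta)\Psi\big(R^*(\Theta,\sigma)+\sigma^2\big)+C\sigma^2.$$

When $\sigma^2\ll R^*\ll n\sigma^2$, the right-hand side is $(1+\eta+o(1))R^*$. Neykov (2022) attains the minimax rate over bounded convex sets up to a multiplicative constant. Corollary 3 preserves the exact constant to any prescribed accuracy, whether or not its value is known.

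**6. Estimating the pair $(\mu,\sigma^2)$.** Let $\tilde\sigma^2$ be the point of $[\|Y\|^2/(6\Gamma)^2,\|Y\|^2]$ closest to $V_2$. The Kullback divergence of $\mathcal N(\mu,\sigma^2I_n)$ with respect to $\mathcal N(\tilde\mu,\tilde\sigma^2I_n)$ is

$$\mathcal K=\frac n2\Big[\log\frac{\tilde\sigma^2}{\sigma^2}+\frac{\sigma^2+\|\tilde\mu-\mu\|^2/n}{\tilde\sigma^2}-1\Big].$$

THEOREM 4. *In the setting of Theorem 1, assume (3.2) and write $R=R_j^\eta(\mu,\sigma)$. Then*

$$\mathbb E\,\mathcal K\le(1+\eta)\frac n2\log\frac1{1-R/(n\sigma^2)}+C(1+\Delta_j)$$

*and*

$$\mathbb E\Big|\frac{\tilde\sigma^2}{\sigma^2}-1\Big|\le C\Big(\frac1{\sqrt n}+\frac{R}{n\sigma^2}+\frac{\Delta_j}n\Big).$$

Thus, within the range $\|\mu\|\le\Gamma\sigma$, the variance can be estimated consistently on any set where the mean can be estimated with risk $o(n\sigma^2)$ when the variance is given. It can be estimated at the parametric rate when that risk is $O(\sqrt n\,\sigma^2)$.

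**7. Proofs of Theorems 1 to 4.** The facts (G1) to (G5) used below are stated in Section 8.

7.1. *Proof of Theorem 2.* Put

$$\xi=\sigma\varepsilon,\qquad\zeta=\langle\xi,z\rangle,\qquad b=\|\xi-\zeta z\|,\qquad\nu=(\xi-\zeta z)/b.$$

Then $\zeta\sim\mathcal N(0,\sigma^2)$ and $b>0$ almost surely.

Fix a probe and drop its index. We describe the sign $+$. The sign $-$ is obtained by replacing $(Z,z,\zeta)$ with $(-Z,-z,-\zeta)$, which leaves $b$ and $\nu$ unchanged. Set

$$A=a\|Z\|,\qquad w=W-\mu=b\nu+(A+\zeta)z,\qquad\beta=\frac{A+\zeta}{\|w\|},\qquad\beta'=\frac b{\|w\|}.$$

Let $P$ be the orthogonal projector onto $w^\perp$, and let $\omega=PZ/\|PZ\|$. Computing in the orthonormal pair $(\nu,z)$ gives

$$\beta^2+\beta'^2=1,\qquad\omega=\beta'z-\beta\nu,\qquad z=\beta\frac w{\|w\|}+\beta'\omega.\tag{7.1}$$

The vector $G=(\sigma Z-a\varepsilon)/v$ is standard Gaussian and independent of $w$, and $Z=(a/v^2)w+(\sigma/v)G$. Hence, given $w$, the vector $\omega=PG/\|PG\|$ is uniform on the unit sphere of $w^\perp$. On the other hand, $u$ is a function of $w$. Put $\gamma=|\langle\omega,Pu\rangle|/\|Pu\|$, with $\gamma=0$ if $Pu=0$. By (G1), $\mathbb P(\gamma>t)\le2e^{-(n-1)t^2/2}$ for all $t>0$.

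Let $\kappa=\sqrt{8x/n}$, and let $\Omega_x$ be the event on which

- $(\gamma_m^\pm)^2\le2(L_m+x)/(n-1)$ for all $m$ and both signs;
- $\zeta^2\le2x\sigma^2$;
- both singular values of the $n\times2$ matrix $(\varepsilon,Z)$ lie in $[(1-\kappa)\sqrt n,(1+\kappa)\sqrt n]$.

These three conditions fail with probability at most $4e^{-x}$, $e^{-x}$ and, by (G2), $2e^{-x}$. So $\mathbb P(\Omega_x)\ge1-7e^{-x}$.

We work on $\Omega_x$ from now on. The ratios $\|\xi\|/(\sigma\sqrt n)$, $\|Z\|/\sqrt n$ and $\|w\|/(v\sqrt n)$ all lie in $[1-\kappa,1+\kappa]$. Writing $\gamma_m=\max_\pm\gamma_m^\pm$, we get from (4.2)

$$\kappa\le0.03\,\delta^2\tau,\qquad\gamma_m\le0.015\,\delta^2\tau,\qquad\gamma_m^2\|\xi\|^2\le\tfrac94\sigma^2(L_m+x).\tag{7.2}$$

For an accepted probe, put $\ell_m=\frac12\sum_\pm\|p_m^\pm-\mu\|^2$. By convexity, $\|\hat\mu_m-\mu\|^2\le\ell_m$.

LEMMA 1. *On $\Omega_x$, every accepted probe satisfies $\mathrm{RSS}_m\ge n\sigma^2/2$ and*

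$$\big|\mathrm{RSS}_m-\|\xi\|^2-\ell_m\big|\le\delta\ell_m+K\sigma^2(L_m/2+x).\tag{7.3}$$

PROOF. Acceptance and (7.1) give $\tau\le\langle u,z\rangle/\|u\|\le|\beta|+\gamma$. Hence $|\beta|\ge\tau/2$, and so $b/|A\pm\zeta|\le2/\tau$.

Let $d=p-\mu$. Since $d-w$ is a multiple of $u$, the vector $Pd$ is a multiple of $Pu$. Therefore $|\langle d,\omega\rangle|\le\gamma\|d\|$. Since $p-Y$ is orthogonal to $z$, we also have $\langle d,z\rangle=\zeta$. By (7.1), $\langle d,\nu\rangle=(\beta'\zeta-\langle d,\omega\rangle)/\beta$. As $\xi=b\nu+\zeta z$, we obtain for the two signs

$$\langle d^\pm,\xi\rangle=\zeta^2\pm\frac{b^2\zeta}{A\pm\zeta}-\frac b{\beta^\pm}\langle d^\pm,\omega^\pm\rangle.$$

The two middle terms nearly cancel, which is the reason for using both signs. Their sum is $-2b^2\zeta^2/(A^2-\zeta^2)$, which is at most $8\zeta^2/\tau^2$ in absolute value.

Since $Y-p^\pm=\xi-d^\pm$, we have $\mathrm{RSS}_m-\|\xi\|^2-\ell_m=-\sum_\pm\langle d^\pm,\xi\rangle$. The absolute value of this quantity is at most

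$$\frac{10\zeta^2}{\tau^2}+\frac{4\gamma_m\|\xi\|}\tau\sqrt{\ell_m}\le\frac{20x\sigma^2}{\tau^2}+\delta\ell_m+\frac{4\gamma_m^2\|\xi\|^2}{\delta\tau^2}\le\delta\ell_m+\frac{\sigma^2(9L_m+19x)}{\delta\tau^2}.$$

This proves (7.3). Finally, (7.3) and (4.2) give $\mathrm{RSS}_m\ge n\sigma^2[(1-\kappa)^2-0.002]\ge n\sigma^2/2$. $\square$

LEMMA 2. *On $\Omega_x$, every good probe is accepted and satisfies $\ell_m\le(1+\delta)T_m+K\sigma^2x/4$.*

PROOF. We treat the sign $+$ and drop the index $m$. By (7.2) and $1-r\ge\delta$,

$$1-\frac t{\|w\|^2}\ge1-\frac r{(1-\kappa)^2}\ge1-r-2.1\kappa\ge(1-r)(1-0.07\delta)>0.$$

Since $\|w-u\|^2=\|g(W)-\mu\|^2\le t<\|w\|^2$, the vector $u$ is nonzero and makes an acute angle $\theta$ with $w$. Moreover,

$$\|w\|^2\sin^2\theta\le t,\qquad\cos^2\theta\ge(1-r)(1-0.07\delta).\tag{7.4}$$

Put $\bar u=u/\|u\|$, so that $|\langle\bar u,\omega\rangle|=\gamma\sin\theta$. From $A\ge a\sqrt n(1-\kappa)$ and $|\zeta|\le\kappa\sigma\sqrt n/2$ we get $\beta\ge a/v-3\kappa$. Since the probe is good, (7.1), (7.2) and (7.4) yield

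$$\langle\bar u,z\rangle=\beta\cos\theta+\beta'\langle\bar u,\omega\rangle\ge1.9\tau-3\kappa-\gamma\ge\tau.\tag{7.5}$$

The same argument applies to the sign $-$, so the probe is accepted.

We compare $d=w-A\bar u/\langle\bar u,z\rangle$ with $d_0=w-\|w\|\bar u/\cos\theta$, whose norm is $\|w\|\tan\theta$. By (7.5),

$$\|d-d_0\|=\frac{|\zeta\cos\theta+b\langle\bar u,\omega\rangle|}{\langle\bar u,z\rangle\cos\theta}\le\frac{|\zeta|+\gamma\|w\|\tan\theta}\tau.$$

Thus $\|d\|\le(1+\gamma/\tau)\|w\|\tan\theta+|\zeta|/\tau$. By (7.2) and (7.4), the square of the first term is at most $(1+\delta/10)T$. Consequently,

$$\|d\|^2\le\Big(1+\frac\delta2\Big)\Big(1+\frac\delta{10}\Big)T+\Big(1+\frac2\delta\Big)\frac{2x\sigma^2}{\tau^2}\le(1+\delta)T+\frac{5x\sigma^2}{\delta\tau^2}.\qquad\square$$

*End of the proof of Theorem 2.* The next two inequalities hold on $\Omega_x$ for any nonnegative penalty, even one that depends on the data. By Lemma 1, every accepted $m$ satisfies

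$$\mathrm{Crit}(m)\ge\|\xi\|^2+(1-\delta)\ell_m-K\sigma^2x-\tfrac12\sigma^2[KL_m-\mathrm{pen}(m)].\tag{7.6}$$

If $m$ is good, the two lemmas give $\mathrm{RSS}_m\le\|\xi\|^2+(1+\delta)^2T_m+K\sigma^2(L_m+3x)/2$. If in addition $\mathrm{pen}(m)\le\delta n$, then, since $\|\xi\|^2\le2n\sigma^2$,

$$\mathrm{Crit}(m)\le\|\xi\|^2+(1+\delta)^3T_m+\sigma^2[2\,\mathrm{pen}(m)+KL_m+3Kx].\tag{7.7}$$

The penalty $KL_m$ is at most $\delta n$ by (4.2). Apply (7.6) to $\hat m$ and (7.7) to a good $m$. This gives

$$(1-\delta)\ell_{\hat m}\le(1+\delta)^3T_m+K\sigma^2(3L_m+4x),$$

and the theorem follows. $\square$

7.2. *Proof of Theorem 3.* The constant $c$ is chosen last, and as small as the argument requires. Since $2\le n\le e^{cn}$, this also makes $n$ as large as needed in terms of $\eta$.

Fix $\mu,\sigma,j$ satisfying (3.2), and write

$$R=R_j^\eta(\mu,\sigma),\qquad\Psi=\Psi(R)\le n\sigma^2/\eta,\qquad k^*=\lceil\sqrt n\log\sigma\rceil.$$

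Put $a=a_{k^*}$, $s=s_{k^*}$ and $v^2=\sigma^2+a^2$. Since $\sigma\le\sigma_{k^*}\le e^{1/\sqrt n}\sigma$, we have $s\in[\sigma,(1+\eta)\sigma]$ and $a^2/v^2\ge2\eta/5$. Let $I$ be the smallest $i\ge1$ such that $t_{(j,k^*,i)}\le(1+\delta)R$.

LEMMA 3. *There exists $C_1$, depending only on $\eta$, such that $\mathbb P(I>e^{C_1x})\le3e^{-x}$ for all $x\ge1$.*

PROOF. Let $F=\{y:\|f_{j,s}(\mu+y)-\mu\|^2\le(1+\delta)R\}$. By Markov's inequality, $\mathbb P(s\varepsilon\in F)\ge\delta/2$.

The noise actually fed to $f_{j,s}$ has variance $s'^2=\sigma^2+2a^2$, and $\rho=s^2/s'^2$ lies in $[1,e^{2/\sqrt n}]$. For $n$ large, $(1-(\rho-1)^2)^{-n/2}\le e^3$. Hence (G5) gives $\mathbb P(s'\varepsilon\in F)\ge q$, where $q=\delta^2/100$.

For a fixed vector $w$, set $Q(w)=\mathbb P(w+aZ_1^+\in F)$. The vectors $w^\pm=\xi\pm aZ$ have law $\mathcal N(0,v^2I_n)$, so $\mathbb EQ(w^\pm)\ge q$. The closed set $F'=\{Q\ge q/2\}$ therefore has probability at least $q/2$ under this law. By (G3), with probability at least $1-2e^{-x}$,

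$$\operatorname{dist}(w^\pm,F')^2\le4v^2[x+\log(2/q)]\qquad\text{for both signs.}$$

On this event, (G5) gives

$$Q(w^\pm)\ge(q/2)^2\exp\big(-\operatorname{dist}(w^\pm,F')^2/a^2\big)\ge e^{-C_2x},$$

where $C_2$ depends only on $\eta$. Given $(\varepsilon,Z)$, the trials $i=1,2,\dots$ are independent, and each succeeds with probability $Q(w^+)Q(w^-)\ge e^{-2C_2x}$. The first $\lceil xe^{2C_2x}\rceil$ trials thus all fail with probability at most $e^{-x}$. We take $C_1=2C_2+1$. $\square$

The range (5.1) is random, so we apply Section 7.1 to a deterministic collection. Let $\mathcal M^*$ consist of all $m=(j',k,i)$ with $j'\in\mathcal J$, $|k-k^*|\le\sqrt n\log(3\Gamma)$ and $i\le N$. Give it the weights

$$L_m=\Delta_{j'}+2\log(1+i)+2\log(2+|k-k^*|).$$

Then $\sum_me^{-L_m}\le0.65\times1.05<1$. Also $\max_mL_m+x\le C\log\Gamma$, so (4.2) holds. Conditionally on the vectors $Z_i^\pm$, the maps $g_m^\pm$ are deterministic, and Section 7.1 applies. By Lemma 3 and (G4), the event

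$$\Omega'_x=\Omega_x\cap\{I\le e^{C_1x}\}\cap\{\|Y\|\ge\sigma\sqrt n/2\}$$

has probability at least $1-11e^{-x}$. We work on $\Omega_x'$ and put $y=\Delta_j+x$.

We have $\sigma_{k^*}\le\|Y\|\le3\Gamma\sigma$. Hence $k^*$ satisfies (5.1), and all the probes that are used belong to $\mathcal M^*$. The probe $m^*=(j,k^*,I)$ is one of them, and $L_{m^*}\le Cy$. It is good, because

$$r_{m^*}\le(1+\delta)(1-\eta)\le1-\frac\eta2,\qquad\frac{a^2}{v^2}(1-r_{m^*})\ge\frac{\eta^2}5\ge4\tau^2.$$

Moreover, $1-r_{m^*}\ge(1-R/(n\sigma^2))(1-\delta/\eta)$, so that

$$(1+\delta)^3T_{m^*}\le\frac{(1+\delta)^4}{1-\delta/\eta}\,\Psi\le\Big(1+\frac\eta{25}\Big)\Psi.\tag{7.8}$$

*First pass.* On $\mathcal M^*$ we have $0\le KL_m-\mathrm{pen}_1(m)\le C\log n$. By (7.6) and (7.7),

$$-C\sigma^2(x+\log n)\le nV_1-\|\xi\|^2\le2\Psi+C\sigma^2y.$$

We also have $V_1\ge\sigma^2/2$ by Lemma 1, and

$$\big|\|\xi\|^2-n\sigma^2\big|\le3\kappa n\sigma^2\le9\sigma^2\sqrt{nx}.\tag{7.9}$$

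Since $|\log t|\le2|t-1|$ for $t\ge1/2$, it follows that

$$|\hat k-k^*|\le1+\sqrt n\,|V_1/\sigma^2-1|\le C(y+\Psi/\sigma^2).$$

*Second pass.* Put $H=2\log(1+|\hat k-k^*|)$. By the triangle inequality, $|KL_m-\mathrm{pen}_2(m)|\le KH$ for all $m$. Since the logarithm is sublinear, the preceding display gives

$$KH\sigma^2\le\delta\Psi+C\sigma^2y.$$

It also gives $\mathrm{pen}_2(m^*)\le C\log\Gamma\le\delta n$. Set $D=nV_2-\|\xi\|^2$. We apply (7.6) to $\hat m$, and (7.7) and (7.8) to $m^*$:

$$(1-\delta)\|\tilde\mu-\mu\|^2-\delta\Psi-C\sigma^2y\ \le\ D\ \le\ \Big(1+\frac\eta{20}\Big)\Psi+C\sigma^2y.\tag{7.10}$$

Since $\delta\le\eta/200$, we conclude that

$$\|\tilde\mu-\mu\|^2\le\Big(1+\frac\eta{10}\Big)\Psi+C\sigma^2y.\tag{7.11}$$

This proves Theorem 3. $\square$

7.3. *Proofs of Theorems 1 and 4.* Take $x_0=8\log\Gamma$. Assumption $(\mathrm H_c)$ implies $|\mathcal J|\le\Gamma$, so the number of evaluations is at most $\Gamma^C$.

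*Bounds on $\Omega_x'$.* On this event, $\sigma^2/2\le V_2\le C\sigma^2$ and $n\sigma^2/4\le\|Y\|^2\le9\Gamma^2\sigma^2$. Hence $\tilde\sigma^2=V_2$. By (7.9) and (7.10),

$$\Big|\frac{\tilde\sigma^2}{\sigma^2}-1\Big|\le\frac{2\Psi}{n\sigma^2}+\frac{C\Delta_j}n+\frac{Cx}{\sqrt n}.\tag{7.12}$$

Put $V'=\sigma^2+D/n$. By (7.9), $|V_2-V'|\le9\sigma^2\sqrt{x/n}$ and $V'\ge\sigma^2/4$. We decompose

$$\mathcal K=\frac n2\log\frac{V'}{\sigma^2}+\frac n2\Big[\log\frac{V_2}{V'}+\frac{V'}{V_2}-1\Big]+\frac{\|\tilde\mu-\mu\|^2-D}{2V_2}.$$

Let $\mathcal K_0=\frac n2\log(1+\Psi/(n\sigma^2))=-\frac n2\log(1-R/(n\sigma^2))$. The three terms are bounded as follows.

- By (7.10) and concavity, the first is at most $(1+\eta/20)\mathcal K_0+Cy$.
- The second is at most $n(V_2-V')^2/(2V_2V')\le324x$.
- By (7.10) and (7.11), the third is at most $3\delta\Psi/\sigma^2+Cy$.

Since $\Psi/\sigma^2\le R/(\eta\sigma^2)\le2\mathcal K_0/\eta$, we obtain

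$$\mathcal K\le(1+\eta)\mathcal K_0+C(\Delta_j+x).\tag{7.13}$$

*Bounds valid everywhere.* Put $X=\|Y\|/\sigma$. For an accepted probe, $Y-p^\pm$ is orthogonal to $Y-W^\pm$, so $\|Y-p^\pm\|\le\|W^\pm-p^\pm\|\le a_k\|Z\|/\tau$. As $a_k\le\|Y\|$, we always have

$$\frac{\|\tilde\mu-\mu\|^2}{\sigma^2}\le2\|\varepsilon\|^2+CX^2\|Z\|^2,\qquad\Big|\frac{\tilde\sigma^2}{\sigma^2}-1\Big|\le1+X^2,$$

$$\mathcal K\le nX^2+C\Gamma^2\big[(n+\|\varepsilon\|^2)X^{-2}+\|Z\|^2\big].$$

We have $X\le\Gamma+\|\varepsilon\|$, and $\mathbb EX^{-8}\le1$ by (G4). Hence each of these three losses has $\mathbb L^2$-norm at most $C\Gamma^3$.

*Integration.* Let $U$ be one of the three losses. Inequality (7.11), (7.12) or (7.13) has the form $\mathbb P(U>\alpha_0+\alpha_1x)\le11e^{-x}$ for $1\le x\le x_0$. Integrating up to $x_0$, and using the Cauchy–Schwarz inequality beyond it, we get

$$\mathbb EU\le\alpha_0+12\alpha_1+C\Gamma^3e^{-x_0/2}\le\alpha_0+12\alpha_1+C/n.$$

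Together with $\Psi\le R/\eta$, this gives Theorems 1 and 4. $\square$

**8. Some preliminary results.** We collect here the standard facts used above.

(G1) If $\omega$ is uniform on the unit sphere of $\mathbb R^d$ and $u$ is a unit vector, then $\mathbb P(|\langle\omega,u\rangle|>t)\le2e^{-dt^2/2}$ [Ball (1997), Lemma 2.2].

(G2) With probability at least $1-2e^{-t^2/2}$, both singular values of an $n\times2$ standard Gaussian matrix are within $\sqrt2+t$ of $\sqrt n$ [Davidson and Szarek (2001), Theorem II.13].

(G3) For every Borel set $F\subset\mathbb R^n$, we have $\mathbb E\exp(\operatorname{dist}(\varepsilon,F)^2/4)\le1/\mathbb P(\varepsilon\in F)$ [Maurey (1991)].

(G4) The variable $\|Y\|/\sigma$ is stochastically larger than $\|\varepsilon\|$ [Anderson (1955)]. Since $\mathbb P(\|\varepsilon\|^2\le n-2\sqrt{nt})\le e^{-t}$ [Laurent and Massart (2000), Lemma 1], it follows that $\mathbb P(\|Y\|<\sigma\sqrt n/2)\le e^{-n/8}$. For $n\ge9$, it also follows that
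$$\mathbb E(\sigma/\|Y\|)^8\le[(n-2)(n-4)(n-6)(n-8)]^{-1}\le1.$$

(G5) For every Borel set $F$, all $w,w'\in\mathbb R^n$, $a>0$ and $\rho\in[1,2)$,

$$\mathbb P(w'+a\varepsilon\in F)^2\le e^{\|w-w'\|^2/a^2}\,\mathbb P(w+a\varepsilon\in F),$$

$$\mathbb P(a\sqrt\rho\,\varepsilon\in F)^2\le(1-(\rho-1)^2)^{-n/2}\,\mathbb P(a\varepsilon\in F).$$

Both follow from the Cauchy–Schwarz inequality, the factor on the right being the second moment of the likelihood ratio.

**9. Proofs of propositions and corollaries.**

9.1. *Proof of Proposition 1.* Fix $0<\alpha<r/(1-r)$, take $\sigma=1$, and draw $\mu$ from $\mathcal N(0,\alpha I_n)$. Let $F$ be the event $\{B_{\rm JS}(\mu,1)\le rn\}$. Since $\|\mu\|^2/n\to\alpha$ in $\mathbb L^2$ and $\alpha/(1+\alpha)<r$, we have $\mathbb P(F)\to1$ and $\mathbb E[\|\mu\|^2\mathbf 1_F]=n\alpha(1+o(1))$.

The marginal law of $Y$ is that of (1.1) with mean $0$ and variance $1+\alpha$. By assumption, $\mathbb E\|\tilde\mu_n\|^2=o(n)$ under this law. The triangle inequality in $\mathbb L^2$ gives

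$$\mathbb E[\|\tilde\mu_n-\mu\|^2\mathbf 1_F]\ge n\alpha(1-o(1)).$$

The left-hand side is at most the supremum of the risk over $\{B_{\rm JS}(\mu,1)\le rn\}$. Let $\alpha$ increase to $r/(1-r)$. $\square$

9.2. *Proof of Proposition 2.* Let $\Lambda$ be a maximal $8\sqrt n$-separated subset of $\mathbb R^n$. Let $f_s(y)$ be a point of $\Lambda$ nearest to $y$ if $s\le2$, and let $f_s=0$ if $s>2$.

If $\mu\in\Lambda$ and $s\le3/2$, the error of $f_s$ is at most $3\|\varepsilon\|$, and it vanishes unless $\|\varepsilon\|\ge8\sqrt n/3$. So $R_f(\mu,s)\le1$ for $n$ large. The condition on $R_f$ therefore holds at $(\mu,1)$ for every $\mu\in\Lambda$. It also holds at $(0,v)$, where $v=e^{17n}$.

If the risk of $\tilde\mu$ at $(0,v)$ is at least $nv^2/100$, we are done. Assume that it is smaller, and set

$$\varphi(y)=\mathbb P\big(\|\tilde\mu\|\le v\sqrt n/4\mid Y=y\big),\qquad F=\{y:v\sqrt n/2\le\|y\|\le2v\sqrt n\}.$$

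Markov's inequality gives $\mathbb E_{0,v}\varphi(Y)\ge0.84$. For $n$ large we thus have $\mathbb E_{0,v}[\varphi(Y)\mathbf 1_F(Y)]\ge1/2$, and hence $\int_F\varphi(y)\,dy\ge(2\pi v^2)^{n/2}/2$.

Let $\Lambda'$ be the set of points of $\Lambda$ within distance $8\sqrt n$ of $F$. Comparing volumes, $|\Lambda'|\le((2v+12)/4)^n\le v^n$. By maximality, each $y\in F$ is within $8\sqrt n$ of a point of $\Lambda'$. Therefore

$$\sum_{\mu\in\Lambda'}\mathbb E_{\mu,1}\varphi(Y)\ge(2\pi)^{-n/2}e^{-32n}\int_F\varphi(y)\,dy\ge\tfrac12v^ne^{-32n}.$$

Some $\mu\in\Lambda'$ then satisfies $\mathbb E_{\mu,1}\varphi(Y)\ge e^{-32n}/2$. It also satisfies $3v\sqrt n/8\le\|\mu\|\le e^{18n}$. The risk of $\tilde\mu$ at $(\mu,1)$ is thus at least $e^{-32n}nv^2/128=ne^{2n}/128\ge n/100$. $\square$

9.3. *Proof of Corollary 1.* Apply Theorem 1 with $\eta'=\eta^2/20$, and write $B=B_j(\mu,\sigma)$. By regularity,

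$$R_j^{\eta'}(\mu,\sigma)\le(1+\eta')^2B\le(1+2.1\eta')B\le(1-\eta')n\sigma^2.$$

Since $1-B/(n\sigma^2)\ge\eta$, we obtain

$$(1+\eta')\Psi\big((1+2.1\eta')B\big)\le\frac{(1+\eta')(1+2.1\eta')}{1-2.1\eta'/\eta}\,\Psi(B)\le(1+\eta)\Psi(B).\qquad\square$$

9.4. *Proof of Corollary 2.* Let $P_t(y)$ be the minimizer of $\frac12\|y-\nu\|^2+th(\nu)$. For $\alpha\ge1$,

$$\|P_{\alpha t}(\mu+\alpha\xi)-\mu\|\le\alpha\|P_t(\mu+\xi)-\mu\|,\tag{9.1}$$

$$\|P_{\alpha t}(y)-P_t(y)\|\le(\alpha-1)\|y-P_t(y)\|.\tag{9.2}$$

Both inequalities are standard; for the first, see Beck (2017), Theorem 10.9. We recall the arguments. Let $d=P_t(\mu+\xi)-\mu$ and $d'=P_{\alpha t}(\mu+\alpha\xi)-\mu$. The vectors $(\xi-d)/t$ and $(\xi-d'/\alpha)/t$ are subgradients of $h$ at $\mu+d$ and $\mu+d'$. By monotonicity, $\langle d'-d,d-d'/\alpha\rangle\ge0$. The Cauchy–Schwarz inequality then gives $(\|d'\|-\|d\|)(\|d\|-\|d'\|/\alpha)\ge0$, which implies (9.1). For (9.2), note that $p=P_t(y)$ satisfies $p=P_{\alpha t}(p+\alpha(y-p))$ and that $P_{\alpha t}$ is 1-Lipschitz.

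By (9.1), the risk of each procedure (2.2) is a regular risk bound. Take $\lambda_j=e^{j/\sqrt n}$ for $|j|\le\lceil\sqrt n\log\Gamma\rceil$, with equal weights $\Delta_j=\log|\mathcal J|$. For $n$ large, these weights are at most $\log\Gamma$ and at most $C\log n$.

Given $\lambda$, choose $j$ with $1\le\lambda_j/\lambda\le e^{1/\sqrt n}$. By (9.2),

$$\sqrt{R_{\lambda_j}}\le\sqrt{R_\lambda}+\frac2{\sqrt n}\big(\sigma\sqrt n+\sqrt{R_\lambda}\big)\le\sqrt{R_\lambda}+4\sigma.$$

In particular, $R_{\lambda_j}\le(1-\eta/2)n\sigma^2$ for $n$ large. On $[0,(1-\eta/2)n\sigma^2]$, the function $\Psi$ is increasing and $4\eta^{-2}$-Lipschitz. Hence

$$\Psi(R_{\lambda_j})\le\Psi(R_\lambda)+C\big(\sigma\sqrt{R_\lambda}+\sigma^2\big)\le(1+\eta/3)\Psi(R_\lambda)+C\sigma^2.$$

We conclude by applying Corollary 1 with $\eta/2$, since $(1+\eta/2)(1+\eta/3)\le1+\eta$. $\square$
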